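\documentclass[11pt]{amsart}
\usepackage[text={450pt,680pt},centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step~#1.} #2\par\nopagebreak\noindent}
\DeclareMathOperator{\diag}{diag}
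\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the phase diagram]{Loss of strong ellipticity through homogenization in 2D linear elasticity: A short proof of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two isotropic planar materials found by Guti\'errez lose strict strong ellipticity when they are layered in equal proportions. Gloria and Ruf showed that, within three large classes of periodic and random microstructures, this laminate is the only one that does so. We give a short proof of their phase diagram. In complex notation, coercivity reduces to a bound on one scalar field, and the displacements of zero energy are determined by Schwarz reflection. One rigidity statement and one compactness statement then yield every case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be a periodic field of elasticity tensors. If $\LL$ is uniformly positive on symmetric matrices, the energies $\int_D\nabla u\cdot\LL(\frac\cdot\e)\nabla u$ homogenize as $\e\downarrow0$, and the effective tensor $\LL_*$ is again positive on symmetric matrices. Positivity on rank-one matrices, called \emph{strict strong ellipticity}, is more fragile. In the theory of Geymonat, M\"uller, and Triantafyllidis \cite{GMT}, the tensor $\LL_*$ may exist and yet degenerate on a rank-one matrix.

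\medskip

Guti\'errez \cite{Gu} produced such a composite in the plane by layering a strong isotropic phase $\LL^1$ with a weak one $\LL^2$, whose bulk modulus is negative. Briane and Francfort \cite{BF} justified his construction variationally, and Francfort and Gloria \cite{FG} ruled out the degeneracy when the weak phase is connected and $\LL_*$ is isotropic. Gloria and Ruf \cite{GR} then studied stationary ergodic mixtures of the same two materials, sorted according to which phase is connected:
\begin{itemize}
\item[Class A:] the weak phase;
\item[Class B:] the strong phase;
\item[Class C:] neither.
\end{itemize}
Under geometric hypotheses recalled in Section~\ref{s.results}, they obtained Table~\ref{tab}. Here $\theta_1$ is the volume fraction of the strong phase, and $\Lambda_6$ is the coercivity constant on stationary displacements.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
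 & periodic & random\\ \hline
Class A & no loss & no loss\\ \hline
Class B & no loss & no loss if $\Lambda_6>0$\\ \hline
Class C, not a laminate & no loss & no loss if $\Lambda_6>0$\\ \hline
Laminate, $\theta_1\ne\frac12$ & no loss & no loss\\ \hline
Laminate, $\theta_1=\frac12$ & \textbf{loss} & \textbf{loss}\\ \hline
\end{tabular}
\medskip
\caption{The phase diagram of \cite{GR}.}\label{tab}
\end{table}

The purpose of this note is to give a short proof of this diagram, including all the accompanying statements on coercivity constants (Theorem~\ref{t.main}). We keep three ideas from earlier work. The addition of a null Lagrangian that makes the energy density non-negative goes back to \cite{Gu}. The scheme of identifying a weak limit and then upgrading the convergence by Ne\v{c}as' inequality comes from \cite{BF,FG,GR}. That a segment or a circular arc in the interface determines the limit was observed in \cite{GR}. The simplifications are as follows.
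\begin{itemize}
\item A displacement of zero energy is antiholomorphic in the strong phase. Next to a segment or an arc it is therefore an affine function of the reflection, and its constancy spreads by an open--closed argument. This treats Classes B and C together. It replaces the overdetermined problem for a potential, Holmgren's theorem, and the construction of chains of components in \cite[Section~5.2]{GR}.
\item One identity bounds the whole gradient by the energy and the dilation of the weak phase. Ne\v{c}as' inequality is applied to this scalar only. In the periodic case a finite cover suffices, so the truncation of unbounded Lipschitz sets in \cite[Appendix~C]{GR} disappears.
\item For laminates, averaging over each phase reduces the cell problem to two real unknowns, and the same rigidity statement concludes. This replaces the massive corrector, the div-curl lemma, and the second limiting argument of \cite[Sections~5.5--5.6]{GR}.
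\item All ellipticity constants are handled by one minimizing sequence, with no appeal to the homogenization theory developed in \cite[Sections~2 and~4]{GR}.
\end{itemize}
Besides elementary complex and functional analysis, the proof uses only the ergodic theorem and Ne\v{c}as' inequality.

\medskip

Section~\ref{s.setting} fixes the setting and Section~\ref{s.results} states the theorem. The proof occupies Sections~\ref{s.soft} and~\ref{s.proof}. It does not depend on the two appendices, which identify $\LL_*$ with the $\Gamma$-limit and discuss the hypotheses.

\section{Stationary setting}\label{s.setting}

Let $(T_k)_{k\in\Z^2}$ be an ergodic measure-preserving action on a probability space $\Omega$. A jointly measurable field $g$ on $\R^2\times\Omega$ is \emph{stationary} if $g(x+k,\omega)=g(x,T_k\omega)$. With $Q_R=(-\frac R2,\frac R2)^2$ and $Q=Q_1$, its mean is $\av g=\mathbb{E}[\int_Qg]$. The \emph{periodic} case is the one in which $\Omega$ is a point.

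Let $g$ be stationary with $\av{|g|}<\infty$. Since $\mathbb E[g]$ is periodic,
\begin{equation}\label{e.ibp}
\av{\partial_jg}=0\qquad\text{whenever }\av{|\partial_jg|}<\infty .
\end{equation}
The ergodic theorem (see \cite[Chapter~7]{JKO}) states that, almost surely,
\begin{equation}\label{e.erg}
\lim_{R\uparrow\infty}\frac1{|RP|}\int_{RP}g=\av g\qquad\text{for every square }P .
\end{equation}

Let $\Hh$ be the Hilbert space of stationary $\R^{2\times2}$-valued fields with norm $\|F\|^2=\av{|F|^2}$. Let $\G$ be the closure in $\Hh$ of the fields $M+\nabla v$, where $M\in\R^{2\times2}$ and $v$ is stationary with $\av{|v|^2+|\nabla v|^2}<\infty$. By \eqref{e.ibp}, $\av{M+\nabla v}=M$. Convergence in $\Hh$ implies almost sure convergence in $L^2_\loc$ along a subsequence. Hence almost every realization of $F\in\G$ is the gradient of some $u\in H^1_\loc(\R^2,\R^2)$. The two cones
\[
\G_4=\{F\in\G:\det\av F=0\},\qquad \G_6=\{F\in\G:\av F=0\}
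\]
are weakly closed.

For a bounded stationary tensor field $\LL$, the homogenized tensor is given by the cell formula
\begin{equation}\label{e.cell}
M\cdot\LL_*M=\inf\{\av{F\cdot\LL F}:F\in\G,\ \av F=M\},
\end{equation}
and the ellipticity constants are
\[
\Lambda_j=\inf_{F\in\G_j,\ \|F\|=1}\av{F\cdot\LL F}\quad(j=4,6),\qquad
\Lambda_*=\min_{\det M=0,\ |M|=1}M\cdot\LL_*M .
\]
By density, these agree with the definitions in \cite{GR}. Loss of strong ellipticity means $\Lambda_*=0$. Finally, $\Lambda$ denotes the expectation of $\inf\int\nabla u\cdot\LL\nabla u/\int|\nabla u|^2$ over non-zero $u\in C_c^\infty(\R^2,\R^2)$.

\section{Connectedness and strong ellipticity}\label{s.results}

The two phases are $F\cdot\LL^iF=\lambda_i(\tr F)^2+\frac{\mu_i}2|F+F^T|^2$, with
\begin{equation}\label{e.lame}
0<\mu_1=-(\lambda_2+\mu_2)<\mu_2,\qquad\lambda_1+\mu_1>0 .
\end{equation}
We set $\LL=\chi\LL^1+(1-\chi)\LL^2$, where $\chi$ is stationary with values in $\{0,1\}$. We assume that $\theta_1=\av\chi\in(0,1)$ and write $\theta_2=1-\theta_1$. By \eqref{e.erg}, almost surely neither phase contains a half-plane.

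All geometric hypotheses are understood almost surely. Throughout, the plane is the disjoint union of an open strong phase $S_1$, an open weak phase $S_2$, and their common boundary $\Sigma$, which is Lipschitz. Thus each point of $\Sigma$ is the center of arbitrarily small open rectangles $N$, called \emph{charts}, which $\Sigma$ crosses as a Lipschitz graph and cuts into two Lipschitz domains $N_i=N\cap S_i$.

Ne\v{c}as' inequality on an open set $D$ reads
\begin{equation}\label{e.necas}
\min_{c\in\R}\int_D(f-c)^2\le C_D\|\nabla f\|^2_{H^{-1}(D)}\qquad\text{for all }f\in L^2(D).
\end{equation}
It holds on every bounded connected Lipschitz domain \cite{Ne}. The following assumptions are those of \cite{GR}, with the same labels.

\begin{assumption}\label{a.A}
(A1) $S_2$ is connected. (A2) The components of $S_1$ have diameter at most $C_1<\infty$. (A3) For large $R$, inequality \eqref{e.necas} holds with a constant independent of $R$ on the set $D_R$ obtained from $Q_{R+4C_1}$ by removing the closed inclusions that meet $[-\frac R2,\frac R2)^2$.
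\end{assumption}

\begin{assumption}\label{a.B}
(B1) $S_1$ is connected. (B2) The components of $S_2$ have uniformly bounded diameter. (B3) $\Sigma$ contains a segment or a circular arc.
\end{assumption}

\begin{assumption}\label{a.C}
Neither phase is connected, and one of the following holds.
\begin{itemize}
\item[(C3-a)] Some component of $S_1$ is not a strip and has a segment in its boundary.
\item[(C3-b)] All components of both phases are strips parallel to $e_2$.
\end{itemize}
\end{assumption}

We shall use Assumption~\ref{a.B} and (C3-a) only through a common consequence:
\begin{itemize}
\item[(R)] Some component of $S_1$ has a segment or a circular arc in its boundary, and is neither a strip nor an annulus between concentric circles.
\end{itemize}
Under (C3-a) this is clear. Under Assumption~\ref{a.B} the component is $S_1$ itself, which is not a strip or an annulus because $S_2$ contains no half-plane.

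The next theorem comprises Propositions 3.2, 3.3, 3.5, 3.8, Corollaries 3.4, 3.6, 3.9, and Figure~2 of \cite{GR}.

\begin{theorem}\label{t.main}
We have $\Lambda\ge0$ and $0\le\Lambda_4\le\min\{\Lambda_6,\Lambda_*\}$. Moreover:
\begin{enumerate}
\item[(i)] Under Assumption~\ref{a.A}, $\Lambda_4>0$.
\item[(ii)] Under Assumption~\ref{a.B} or \textup{(C3-a)}, and more generally under \textup{(R)}, $\Lambda_6>0$ implies $\Lambda_4>0$. If $\LL$ is periodic, both constants are positive.
\item[(iii)] Assume \textup{(C3-b)}. If $\theta_1=\frac12$, then $\Lambda_4=\Lambda_*=0$. If $\theta_1\ne\frac12$, then $\Lambda_*>0$, and $\Lambda_6>0$ implies $\Lambda_4>0$. If $\LL$ is periodic, then $\Lambda_6>0$ for every $\theta_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (iii) never uses that the coordinate axes are those of the lattice, so it applies to layers with any fixed normal. If $\LL$ is periodic with a polygonal interface, then either (R) holds or $\LL$ is a laminate. In this case the balanced laminate is the only microstructure with $\Lambda_*=0$, whatever the connectedness of the phases.
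\end{remark}

\section{Proofs: Fields of zero energy}\label{s.soft}

\subsection{The energy in complex notation}

We identify $\R^2$ with $\C$ and write a matrix $F$ as the map
\[
z\mapsto pz+q\bar z,\qquad p=t+is,\quad t,s\in\R,\quad q\in\C .
\]
Thus $t=\frac12\tr F$ is the dilation, $s$ the rotation, and $q$ the shear. If $F=\nabla u$, then $p=\partial u$ and $q=\bar\partial u$, where $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. We have
\[
|F|^2=2(|p|^2+|q|^2),\qquad\det F=|p|^2-|q|^2,\qquad F\cdot\LL^iF=4(\lambda_i+\mu_i)t^2+4\mu_i|q|^2 .
\]
By \eqref{e.lame}, the density $W(F):=F\cdot\LL F+4\mu_1\det F$ is a sum of squares with positive coefficients:
\begin{equation}\label{e.W}
\tfrac14W(F)=\mu_1s^2+(\lambda_1+2\mu_1)\,\chi\,t^2+(\mu_2-\mu_1)(1-\chi)\,|q|^2 .
\end{equation}
We set $\E(F)=\av{W(F)}$, a continuous non-negative quadratic form on $\Hh$, and call $F$ \emph{soft} if $\E(F)=0$.

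\begin{lemma}\label{l.energy}
For $F\in\G$ we have $\E(F)=\av{F\cdot\LL F}+4\mu_1\det\av F$. For $F\in\G_4$,
\begin{equation}\label{e.reduce}
\av{F\cdot\LL F}=\E(F)\qquad\text{and}\qquad\|F\|^2\le C\,\E(F)+4\av{(1-\chi)t^2},
\end{equation}
where $C$ depends only on the Lam\'e coefficients.
\end{lemma}

\begin{proof}
Let $F=M+\nabla v$ with $v$ mollified in $x$. Then
\[
\det F=\det M+\operatorname{cof}M\cdot\nabla v+\partial_1(v_1\partial_2v_2)-\partial_2(v_1\partial_1v_2),
\]
so $\av{\det F}=\det\av F$ by \eqref{e.ibp}. This identity extends to $\G$ by density. On $\G_4$ it gives $\av{|q|^2}=\av{|p|^2}$, that is, $\|F\|^2=4\av{s^2+\chi t^2+(1-\chi)t^2}$. The first two terms are controlled by \eqref{e.W}.
\end{proof}

In particular the infimum in \eqref{e.cell} is finite and defines a quadratic form in $M$.

\subsection{Rigidity}

\begin{proposition}\label{p.rigid}
Let $F\in\G_4$ be soft. Under Assumption~\ref{a.A} or \textup{(R)}, $F=0$. Under \textup{(C3-b)}, $F$ is a constant multiple of $F_0:=\diag(1-2\chi,1)$, and $F=0$ if $\theta_1\ne\frac12$.
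\end{proposition}

\begin{proof}
Fix a realization and write $F=\nabla u$. By \eqref{e.W}, $\partial u=0$ in $S_1$, while in $S_2$ we have $\bar\partial u=0$ and $\partial u\in\R$. By Weyl's lemma, $u$ is antiholomorphic in $S_1$ and holomorphic in $S_2$. A real-valued holomorphic function is locally constant, so on each component of $S_2$
\begin{equation}\label{e.weak}
u(z)=az+b\qquad\text{for some }a\in\R,\ b\in\C .
\end{equation}
In a chart $N$, the trace of $u$ on $N\cap\Sigma$ is therefore $az+b$, with the constants of $N_2$. We proceed in four steps.

\step{1}{If $\varphi$ is antiholomorphic in a chart $N$ and equals $az+b$ on $N\cap\Sigma$, then $u=\varphi$ in $N_1$.}
Since $u-\varphi$ has zero trace on $N\cap\Sigma$, the function $w=\mathbf 1_{N_1}(u-\varphi)$ belongs to $H^1_\loc(N)$ and satisfies $\partial w=0$. It is thus antiholomorphic in $N$. It vanishes in $N_2$, hence everywhere.

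\step{2}{If $u$ is constant on a non-empty open set, then $u$ is constant.}
Let $O$ be the open set of points near which $u$ is constant. We show that $O$ is closed. A point of $\overline O\setminus\Sigma$ lies in $O$ by analyticity. In a chart centered at a point of $\overline O\cap\Sigma$, the set $O$ meets $N_1$ or $N_2$, and $u$ is constant on that half. Its trace $az+b$ is then constant on a curve, so $a=0$. Step~1 with $\varphi=b$ gives $u=b$ in all of $N$. Hence $O=\C$.

\step{3}{Reflection.}
Let $K$ be a component of $S_1$ whose boundary contains a segment or a circular arc $\gamma$. Let $\rho$ be the reflection in the corresponding line or circle. In the second case we put the origin at the center, so that $\rho(z)=r^2/\bar z$. The map $\rho$ is antiholomorphic away from its pole and fixes $\gamma$ pointwise. Apply Step~1 with $\varphi=a\rho+b$ in a chart so small that $N\cap\Sigma\subset\gamma$ and $N$ avoids the pole. By analytic continuation,
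\begin{equation}\label{e.reflect}
u=a\rho+b\qquad\text{in }K\text{ (minus the pole)}.
\end{equation}

\step{4}{Conclusion.}
\emph{Under Assumption~\ref{a.A}}, formula \eqref{e.weak} holds in all of $S_2$ with one pair $(a,b)$. For an inclusion $K$, the divergence theorem gives
\[
0=\int_K\operatorname{div}u=\int_{\partial K}(az+b)\cdot\nu=2a|K| .
\]
So $a=0$, and $u$ is constant by Step~2.

\smallskip
\emph{Under} (R), let $K$ be the component provided by this condition. By Step~2 it suffices to show that $a=0$ in \eqref{e.reflect}. Suppose that $a\neq0$. In any chart $N$ centered on $\partial K$ we have $N_1\subset K$. Equating the traces of \eqref{e.reflect} and \eqref{e.weak} there gives
\[
\rho(z)=\alpha z+\beta\quad\text{on }N\cap\Sigma,\qquad\text{for some }\alpha\in\R,\ \beta\in\C .
\]
If $\gamma$ is a segment, then $\rho(z)-\alpha z$ is a non-constant real-affine map, so $N\cap\Sigma$ lies on a line. If $\gamma$ is an arc, the relation reads $r^2=\alpha|z|^2+\beta\bar z$. For $\beta\ne0$, its imaginary part would confine $z$ to the line $\beta\R$, on which it has at most two solutions. Hence $\beta=0$, and $N\cap\Sigma$ lies on a circle centered at $0$.

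The components of the closed set $\partial K$ are curves without endpoints. They are therefore either entire lines, which are disjoint and thus parallel, or entire circles centered at $0$. Being a component of $\C\setminus\partial K$, the set $K$ is a strip, a half-plane, an annulus, a disc centered at $0$, or the exterior of such a disc. Strips and annuli are excluded by (R). The disc is excluded because $u$ is smooth in $K$ and $\rho$ has a pole at $0$. The other two sets contain a half-plane. This is a contradiction.

\smallskip
\emph{Under} (C3-b), we have $\nabla\rho=\diag(-1,1)$. By \eqref{e.reflect}, if $\nabla u=a\,\mathrm{Id}$ in a weak strip, then $\nabla u=a\diag(-1,1)$ in the two adjacent strong strips. As $\Sigma$ is a locally finite union of lines, all strips share the same $a$, and $F=aF_0$. By \eqref{e.erg}, $\av F=a\diag(\theta_2-\theta_1,1)$. Thus $a$ is deterministic, and $\det\av F=0$ forces $a=0$ or $\theta_1=\theta_2$.
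\end{proof}

\section{Proofs: Positivity of the ellipticity constants}\label{s.proof}

\subsection{Compactness}

\begin{proposition}\label{p.compact}
Suppose that $\LL$ is periodic or satisfies Assumption~\ref{a.A}. If $F_n\in\G_4$, $F_n\rightharpoonup0$ in $\Hh$, and $\E(F_n)\to0$, then $\|F_n\|\to0$.
\end{proposition}

\begin{proof}
By \eqref{e.reduce} it suffices to prove that $\av{(1-\chi)t_n^2}\to0$. For a gradient, $\bar\partial p=\partial q$, that is, $\bar\partial t=\partial q-i\bar\partial s$. Since $t$ is real, $\bar\partial t$ determines $\nabla t$. Therefore \eqref{e.necas} yields
\begin{equation}\label{e.local}
\min_{c\in\R}\int_D(t_n-c)^2\le C\,C_D\int_D(s_n^2+|q_n|^2),
\end{equation}
with $C$ universal. The integrand on the right is at most $|F_n|^2$ everywhere, and at most a multiple of $W(F_n)$ in $S_2$.

\smallskip
\emph{Periodic case.} By compactness of its closure, $S_2\cap Q$ is covered by finitely many sets $D\subset S_2$, each a disc or the weak half of a chart. On each of them the right-hand side of \eqref{e.local} tends to $0$. So does the optimal $c$, which is the average of $t_n$ over $D$. Hence $\int_Dt_n^2\to0$.

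\smallskip
\emph{Under Assumption~\ref{a.A}.} Fix one realization for which the assumption holds, every $F_n$ is a gradient, and \eqref{e.erg} holds for the countably many fields below. Since $D_R\cap Q_R=S_2\cap Q_R$, inequality \eqref{e.local} on $D_R$ gives
\[
\min_{c\in\R}\int_{Q_R}(1-\chi)(t_n-c)^2\le C\int_{Q_R}W(F_n)+C\int_{Q_{R+4C_1}\setminus Q_R}|F_n|^2,
\]
with $C$ independent of $n$ and $R$. Compute the minimum, divide by $R^2$, and let $R\uparrow\infty$:
\[
\av{(1-\chi)t_n^2}-\theta_2^{-1}\av{(1-\chi)t_n}^2\le C\,\E(F_n).
\]
Finally, $\av{(1-\chi)t_n}\to0$ by weak convergence.
\end{proof}

\subsection{Laminates}

The next lemma is the classical lamination formula (cf.~\cite{Mi}), applied to the convex density $W$.

\begin{lemma}\label{l.lam}
Assume \textup{(C3-b)}. For all $M\in\R^{2\times2}$ and $\xi\in\R^2$, the field $M+(\chi-\theta_1)\,\xi\otimes e_1$ belongs to $\G$. The infimum in \eqref{e.cell} is attained at one of these fields.
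\end{lemma}

\begin{proof}
The function $h=\chi-\theta_1$ does not depend on $x_2$. The bounded stationary displacements $v_n(x)=-\xi\int_0^n(1-\frac\tau n)h(x+\tau e_1)\,d\tau$ satisfy
\[
\nabla v_n(x)=\Big(h(x)-\frac1n\int_0^nh(x+\tau e_1)\,d\tau\Big)\,\xi\otimes e_1 .
\]
By \eqref{e.erg} and dominated convergence, $\nabla v_n\to h\,\xi\otimes e_1$ in $\Hh$. This proves the first claim.

Let now $F\in\G$ have mean $M$. Let $F^1=\av{\chi F}/\theta_1$ and $F^2=\av{(1-\chi)F}/\theta_2$ be its averages over the two phases. For stationary $v$ we have $\av{\chi\partial_2v}=\av{\partial_2(\chi v)}=0$, so by density $F^1e_2=F^2e_2=Me_2$. Hence $F^1-F^2=\xi\otimes e_1$ for some $\xi$, and
\[
\chi F^1+(1-\chi)F^2=M+h\,\xi\otimes e_1 .
\]
By Jensen's inequality in each phase, $\E(F)\ge\E(M+h\,\xi\otimes e_1)$. The right-hand side is a non-negative quadratic polynomial in $\xi\in\R^2$, so it attains its infimum. Lemma~\ref{l.energy} concludes the proof.
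\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Since $W\ge0$ and $\int\det\nabla u=0$ for compactly supported $u$, we have $\Lambda\ge0$. By \eqref{e.reduce}, $\Lambda_j$ is the infimum of $\E$ on the unit sphere of $\G_j$, so $0\le\Lambda_4\le\Lambda_6$. The inequality $\|F\|\ge|\av F|$ gives $\Lambda_4\le\Lambda_*$. The rest takes two steps.

\step{1}{Let $j\in\{4,6\}$, and suppose that $0$ is the only soft field in $\G_j$. Then $\Lambda_j>0$ in each of the following cases: $\LL$ is periodic; Assumption~\ref{a.A} holds; $\Lambda_6>0$.}
If $\Lambda_j=0$, there are $F_n\in\G_j$ with $\|F_n\|=1$ and $\E(F_n)\to0$. Every weak cluster point lies in $\G_j$ and is soft, because $\E$ is weakly lower semicontinuous. Hence $F_n\rightharpoonup0$. In the first two cases this contradicts Proposition~\ref{p.compact}. It also gives $\av{F_n}\to0$. The fields $F_n-\av{F_n}\in\G_6$ then have norm tending to $1$ and energy tending to $0$, which contradicts $\Lambda_6>0$.

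\step{2}{The phase diagram.}
By Proposition~\ref{p.rigid}, Step~1 applies with $j=4$ under Assumption~\ref{a.A}, under (R), and under (C3-b) with $\theta_1\neq\frac12$. This gives (i), (ii), and the implication in (iii). Under (C3-b) it applies with $j=6$ for every $\theta_1$, because $\av{F_0}\ne0$. So $\Lambda_6>0$ for periodic laminates.

It remains to decide whether $\Lambda_*=0$ under (C3-b). By Lemma~\ref{l.lam} and \eqref{e.reduce}, this happens exactly when $\G_4$ contains a soft field with non-zero mean. For $\theta_1\ne\frac12$, Proposition~\ref{p.rigid} shows that there is none. For $\theta_1=\frac12$, the field $F_0=e_2\otimes e_2-2(\chi-\theta_1)\,e_1\otimes e_1$ lies in $\G_4$ by Lemma~\ref{l.lam}, and it is soft by \eqref{e.W}. Then $\Lambda_*=0$, and hence $\Lambda_4=0$. \qed

\appendix

\section{The cell formula and the $\Gamma$-limit}

Whenever Theorem~\ref{t.main} decides if $\Lambda_*>0$, the infimum in \eqref{e.cell} is attained for every $M$. This follows from the Lax--Milgram theorem on $\G_6$ if $\Lambda_6>0$, and from Lemma~\ref{l.lam} for laminates. For completeness we show that $\LL_*$ then describes the homogenized energy. More general results, also obtained by regularization, are in \cite{GMT,BP,GR}.

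\begin{proposition}
Assume that the infimum in \eqref{e.cell} is attained for every $M$. Let $D$ be a bounded Lipschitz domain and $u_0\in H^1(D,\R^2)$. Almost surely, $\int_D\nabla u\cdot\LL(\frac\cdot\e)\nabla u$ $\Gamma$-converges to $\int_D\nabla u\cdot\LL_*\nabla u$ on $u_0+H^1_0(D,\R^2)$, sequentially for the weak topology of $H^1$.
\end{proposition}

\begin{proof}
Add the constant $4\mu_1\int_D\det\nabla u$ to all functionals. Call the results $\I_\e$ and $\I_*$; their densities are the rescaled $W$ and $W_*(M)=\min_{\av F=M}\E(F)$. For $\eta\in\{1,\frac12,\frac13,\dots\}$, the functional $\I_\e+\eta\|\nabla\cdot\|_{L^2}^2$ has a uniformly convex quadratic density. By the classical theorem of stochastic homogenization \cite{DM,JKO,MM}, it $\Gamma$-converges almost surely to the functional $\I_*^\eta$ with density
\[
W_*^\eta(M)=\inf\{\E(F)+\eta\|F\|^2:F\in\G,\ \av F=M\}.
\]
Minimizers in \eqref{e.cell} solve a linear equation, so they can be chosen linear in $M$. Hence $W_*(M)\le W_*^\eta(M)\le W_*(M)+C\eta|M|^2$.

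If $u_\e\rightharpoonup u$, then $\liminf\I_\e(u_\e)\ge\I_*(u)-\eta\sup_\e\|\nabla u_\e\|^2_{L^2}$ for all $\eta$, which is the liminf inequality. A recovery sequence $u_\e^\eta\rightharpoonup u$ for $\I_*^\eta$ satisfies
\[
\lim_{\e\downarrow0}\big(\I_\e(u_\e^\eta)+\eta\|\nabla u_\e^\eta\|_{L^2}^2\big)\le\I_*(u)+C\eta\|\nabla u\|_{L^2}^2 .
\]
Together with the liminf inequality, this gives $\limsup_\e\|\nabla u_\e^\eta\|_{L^2}^2\le C\|\nabla u\|_{L^2}^2$ for every $\eta$. A diagonal sequence is therefore bounded in $H^1$ and recovers $\I_*(u)$.
\end{proof}

\section{On the hypotheses}

\subsection{Annuli must be excluded in (R)}
Start from a periodic balanced laminate and its displacement $u$ with $\nabla u=F_0$. Take a closed disc inside a weak strip, and translate so that the disc is $|z|\le r$ and $u=z$ on it. Fill the annulus $\frac r2<|z|<r$ with the strong phase, as in Hashin's coated discs (see \cite{Mi}). Redefine $u$ as $r^2/\bar z$ on the annulus and as $4z$ inside it, and repeat periodically. The new displacement is continuous, and its gradient is soft with mean $e_2\otimes e_2$. So $\Lambda_*=0$ for a microstructure of Class~C that is not a laminate.

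\subsection{The role of (B3)}
By \cite[Section~2.1]{LJL}, for every $\theta\in(0,1)$ and every symmetric $B\ge0$ of trace one, there are a periodic set $I$ of volume fraction $\theta$ and a periodic $\phi\in H^2_\loc$ such that $\Delta\phi=\theta-\mathbf 1_I$, and $\nabla^2\phi=-(1-\theta)B$ in $I$. Take $\theta=\frac14$ and $B=\diag(\frac23,\frac13)$, and fill $I$ with the weak phase. The field $e_2\otimes e_2-4\nabla^2\phi$ equals $2\,\mathrm{Id}$ in $I$ and is symmetric and trace-free outside. It is thus soft, and $\Lambda_*=0$.

The sets $I$ of this type include the Vigdergauz microstructures, which have one smooth inclusion per cell \cite{GK}. Remark~3.7 of \cite{GR} states without proof that (B3) may be dropped when the cell contains a single inclusion. We do not claim this: it fails for any Vigdergauz microstructure with the above parameters.

\subsection{Random media with $\Lambda_6=0$}
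It is left open in \cite{GR} whether $\Lambda_6>0$ always holds in the random cases of (ii) and (iii). It does not, because a random medium may contain balanced laminates with arbitrarily many layers. (Rare laminated regions play a similar role for scalar equations in \cite[Section~8.3]{DGJ}.)

Let $\chi_0$ be the $1$-periodic indicator function of $(0,\frac12)$. Let $(n_k)_{k\in\Z^2}$ be independent and identically distributed, taking each positive multiple of $4$ with positive probability. Set $\chi(k+x)=\chi_0(n_kx_1)$ for $x\in Q_{1/2}$, and $\chi=1$ elsewhere. Assumption~\ref{a.B} holds. Let $\sigma$ be a periodic primitive of $1-2\chi_0$. For $0\neq\phi\in C_c^\infty(Q_{1/2})$ and $u_n=\phi\,e_2+\frac1n\sigma(nx_1)\,\partial_2\phi\,e_1$, we have
\[
\nabla u_n=\partial_2\phi\,\diag(1-2\chi_0(nx_1),1)+\partial_1\phi\,e_2\otimes e_1+O(\tfrac1n).
\]
In a cell with $n_k=n$, the first term lies in the kernel of $W$. Testing with the stationary displacement $\sum_k\mathbf 1_{\{n_k=n\}}u_n(\cdot-k)$ and letting $n\uparrow\infty$ gives $\Lambda_6\le C\int(\partial_1\phi)^2/\int|\nabla\phi|^2$. This quotient can be made arbitrarily small, so $\Lambda_6=0$.

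Adding to each cell a weak square frame away from $k+Q_{1/2}$ gives an example satisfying (C3-a). Letting $n_k$ depend on $k_1$ only and prolonging the layers vertically gives one satisfying (C3-b).

\end{document}
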